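# Overlapping batch confidence regions have coverage error O(1/n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Pasupathy, Yeh and Glynn identified the limit laws of Studentized statistics built from large overlapping batches, without a rate of convergence. We prove that the resulting confidence intervals, and the corresponding ellipsoids, have coverage error O(1/n), and that this order is optimal. The result covers smooth nonlinear functionals of non-Gaussian dependent data. It needs no Cramér condition, so the data may be lattice valued. The same proof gives the rate O(1/n) for fixed-b tests in time series regression, extending results known for the Gaussian location model.

## 1. Background and results

### 1.1 The procedure

Let $(X_i)$ be stationary and let $\theta\in\mathbb R^q$ be a functional of its law. For an integer interval $I$, let $\hat\theta_I$ be the estimate computed by a fixed rule from $(X_i)_{i\in I}$.

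Take $b=b_n$ batches $I_j=(o_j,o_j+m]$ of length $m=m_n$, with integer offsets $o_j=(j-1)(n-m)/(b-1)$. Assume $m/n\to\beta\in(0,1)$ and $b\to\infty$. The centre $\tilde\theta_n$ is $\hat\theta_{(0,n]}$ for the procedure OB-I and $b^{-1}\sum_j\hat\theta_{I_j}$ for OB-II. For a fixed constant $\kappa>0$ (the bias correction of [1]), put

$$V_n=\frac m{\kappa b}\sum_j(\hat\theta_{I_j}-\tilde\theta_n)(\hat\theta_{I_j}-\tilde\theta_n)^\top,\qquad
\mathcal C_n(x)=\{\vartheta:\ n(\tilde\theta_n-\vartheta)(\tilde\theta_n-\vartheta)^\top\preceq xV_n\}.$$

Here $\preceq$ is the positive semidefinite order. When $V_n$ is invertible, $\mathcal C_n(x)$ is the usual ellipsoid. For $q=1$ it is the interval $\tilde\theta_n\pm\sqrt{xV_n/n}$ of [1].

Let $W$ be standard Brownian motion in $\mathbb R^q$ and $B(u)=(W(u+\beta)-W(u))/\beta$. Put $A=W(1)$ for OB-I and $A=(1-\beta)^{-1}\int_0^{1-\beta}B(u)\,du$ for OB-II, and let

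$$V=\frac{\beta}{\kappa(1-\beta)}\int_0^{1-\beta}(B(u)-A)(B(u)-A)^\top du .$$

The critical value $x$ is a quantile of $A^\top V^{-1}A$.

### 1.2 Previous results

* The main results of Su, Pasupathy, Yeh and Glynn [1, Theorems 5.1 and 6.1] give $\mathbb P(\theta\in\mathcal C_n(x))\to\mathbb P(A^\top V^{-1}A\le x)$ for $q=1$, with no rate. Jeon et al. [2] treat vector parameters.
* He and Lam [3] prove coverage error O(1/n) for a fixed number of disjoint batches of i.i.d. data, under Cramér's condition or an assumed Edgeworth expansion. For Markov chains they modify the procedure, using gaps between batches or regeneration cycles.
* For the closely related fixed-b tests of Kiefer and Vogelsang [4], the sharp results concern the mean of a Gaussian series. Jansson [5] obtained $O(n^{-1}\log n)$, Sun, Phillips and Jin [6] obtained O(1/n), and Zhang and Shao [7] found the leading term. For the mean of a non-Gaussian linear process, Gonçalves and Vogelsang [8] obtained a bound slower than $n^{-1/2}$.
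* With small batches and normal critical values, Cai, Lu and Zhang [9] and Jirak and Wu [10] prove Berry–Esseen bounds of order $n^{-1/2}$, assuming only three moments.

I know of no earlier $o(n^{-1/2})$ coverage bound for large, fully overlapping batches of non-Gaussian data.

### 1.3 New results

We use two conditions.

**(D) Dependence.** $Y_i=G((\xi_{i+j})_{j\in\mathbb Z})\in\mathbb R^d$, where $\xi$ is a stationary Markov chain on a standard Borel space. The vector $Y_0$ is centred and has all moments. For every $a>0$,

$$\operatorname{mix}(k):=\|\mathcal L(\xi_0,\xi_k)-\mathcal L(\xi_0)^{\otimes2}\|_{TV}=O(k^{-a}),\qquad
\|Y_0-\mathbb E[Y_0\mid\xi_{-k},\dots,\xi_k]\|_2=O(k^{-a}).$$

Subject to the moment condition, this includes all functions of geometrically ergodic chains. It also includes stable ARMA processes, whose innovations may be discrete.

**(E) Estimator.** There are a sequence $Y$ satisfying (D), jointly stationary with $X$, and a polynomial map $P:\mathbb R^d\to\mathbb R^q$ with $P(0)=0$, such that

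$$\mathbb P\big(|\hat\theta_{(0,k]}-\theta-P(\bar Y_{(0,k]})|>k^{-7/4}\big)=O(k^{-2}).$$

Here $\bar Y_I$ is the average over $I$. Moreover, $\psi_i=P'(0)Y_i$ has positive definite long-run covariance $\sum_j\operatorname{Cov}(\psi_0,\psi_j)$.

Section 8.3 verifies this expansion for smooth functions of means, roots of smooth estimating equations, and solutions and optimal values of smooth stochastic programs.

**Theorem 1.** *Assume (E). For OB-I and OB-II and every $x>0$, there is a constant $C$ such that*

$$\big|\mathbb P(\theta\in\mathcal C_n(x))-\mathbb P(A^\top V^{-1}A\le x)\big|\le C\Big(\frac1{b_n}+\Big|\frac{m_n}n-\beta\Big|\Big).$$

*In particular, fully overlapping batches ($b=n-m+1$) with $m=\lfloor\beta n\rfloor$ have coverage error $O(1/n)$ at every confidence level.*

This applies, for example, to Bernoulli data, for which the ordinary Wald interval has error of order $n^{-1/2}$ [11].

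**Proposition 2 (optimality).** *Take OB-I with fully overlapping batches, $m=\lfloor\beta n\rfloor$, and i.i.d. $N(0,1)$ data. Let $p_n(x)$ and $\tilde p_n(x)$ be the coverage probabilities for the mean $\mu$ and for $\mu+\mu^3$, using plug-in estimators. If $x_n\to x\in(0,\infty)$, then*

$$\liminf_n\, n\big(\tilde p_n(x_n)-p_n(x_n)\big)>0.$$

*Hence at no confidence level in $(0,1)$ can deterministic critical values give error $o(1/n)$ for both functionals.*

Next consider a regression $y_i=z_i^\top\theta+u_i$, with least squares estimate $\hat\theta$ and residuals $\hat u_i$. Let $\Sigma=\mathbb Ez_0z_0^\top\succ0$ and $\hat\Sigma=n^{-1}\sum_i z_iz_i^\top$, and let $R$ be a matrix with $q$ rows. Put

$$A_n=\sqrt nR(\hat\theta-\theta),\qquad \hat\psi_i=R\hat\Sigma^{-1}z_i\hat u_i,\qquad
V_n^{\mathsf k}=\frac1n\sum_{i,j}\mathsf k\Big(\frac{i-j}{\beta n}\Big)\hat\psi_i\hat\psi_j^\top .$$

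**Theorem 3.** *Suppose $(z_iu_i,\ z_iz_i^\top-\Sigma)$ satisfies (D) and $R\Sigma^{-1}z_iu_i$ has positive definite long-run covariance. Let $\mathsf k$ be an even Lipschitz function that is the Fourier transform of a probability density, such as the Bartlett, Parzen or quadratic spectral window. Then for fixed $\beta\in(0,1]$ and $x>0$,*

$$\mathbb P(A_nA_n^\top\preceq xV^{\mathsf k}_n)=\mathbb P\big(W(1)^\top (V^{\mathsf k})^{-1}W(1)\le x\big)+O(1/n).$$

*Here $V^{\mathsf k}=\iint\mathsf k((s-t)/\beta)\,dW^\circ(s)\,dW^\circ(t)^\top$ is defined as a limit of Riemann sums, and $W^\circ(t)=W(t)-tW(1)$.*

**Scope.** We do not treat sample quantiles, a bounded number of batches, or the procedure OB-III of [1]. With two batches the rate O(1/n) can fail even for Gaussian data [3, Proposition 1].

Condition (E) is more specific than the strong invariance assumption of [1]. Some change is necessary, because that assumption concerns only $\hat\theta_{(0,k]}$, while the proof in [1] applies it to every batch. To see the difference, take $X_i=(-1)^i(W(i)-W(i-1))$ and $\hat\theta(x_1,\dots,x_k)=k^{-1}\sum_i(-1)^ix_i$. Then $\hat\theta_{(0,k]}=W(k)/k$, but the fully overlapping batch estimates alternate in sign and have average $o_P(n^{-1/2})$. By Jensen's inequality, the squared OB-I statistic is at most $\kappa/\beta+o_P(1)$, whereas $A^2/V$ is unbounded.

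## 2. A theorem on polynomial statistics

Let $\mathbb S$ be the symmetric $q\times q$ matrices with the Frobenius inner product. Let $Y$ satisfy (D), and suppose its first $q$ coordinates $\psi_i$ have long-run covariance $I_q$. Let $\eta=\eta_n$ satisfy $1/n\le\eta\to0$. Consider

$$Q_n(y)=\sum_{r=2}^{r_0}n^{1-r}\sum_{\mathbf i\in\{1,\dots,n\}^r}c_{r,n}(\mathbf i)[y_{i_1},\dots,y_{i_r}],\tag{1}$$

where $r_0$ is fixed and the $c_{r,n}(\mathbf i)$ are $\mathbb S$-valued multilinear maps. Assume:

* **(K1)** $c_{r,n}(\mathbf i)=c_r(\mathbf i/n)+O(\eta)$ uniformly, with $c_r$ Lipschitz on $[0,1]^r$.
* **(K2)** The quadratic part is $Q_n^0(Y)=n^{-1}\sum_{i,j}K_n(i,j)\psi_i\psi_j^\top$. Here $K_n$ is real and symmetric, $K_n(i,j)=K(i/n,j/n)+O(\eta)$, and $K$ is a symmetric Lipschitz kernel of infinite rank on $L^2[0,1]$.

With $\Delta_iW=W(i/N)-W((i-1)/N)$, put

$$Q_N^W=\sum_{i,j\le N}K(i/N,j/N)\,\Delta_iW\,\Delta_jW^\top.$$

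This is a Riemann sum plus a double Wiener–Itô integral of a step kernel, so it has an $L^2$ limit $Q_\infty$.

**Theorem 4.** *The matrix $Q_\infty$ has a density on $\mathbb S$. If random matrices $\hat Q_n\in\mathbb S$ satisfy $\mathbb P(|\hat Q_n-Q_n(Y)|>C/n)\le C/n$, then*

$$\sup_{M\in\mathbb S}|\mathbb P(\hat Q_n\succeq M)-\mathbb P(Q_\infty\succeq M)|=O(\eta).$$

For smooth test functions, the $n^{-1/2}$ term vanishes by parity. The main difficulty is to bound the characteristic function at frequencies up to $n$. We do this in Section 6 by comparing two nearby stretches of data. They enter $Q_n$ with slightly different weights, so they cannot both be resonant.

The proof draws on several earlier ideas. Bentkus and Götze [12] obtained the rate 1/n without Cramér's condition for quadratic forms in i.i.d. sums. Varying weights replace that condition in the theory of rank statistics [13]. Conditioning to factor characteristic functions of dependent sums goes back to Götze and Hipp [14], and expansions like (6) below appear in Rinott and Rotar [15].

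We use Gaussian hypercontractivity and two standard inequalities.

* **Efron–Stein [16].** If $S$ is a function of independent variables and $\Delta_r$ is its change when the $r$th is resampled, then $\operatorname{Var}S\le\frac12\sum_r\mathbb E\Delta_r^2$.
* **Esseen [17].** For a random vector $U\in\mathbb R^s$, we have $\mathbb P(|U|_\infty\le\delta)\le C_s\delta^s\int_{|w|_\infty\le1/\delta}|\mathbb Ee^{\mathrm iw\cdot U}|\,dw$.

Below, $n$ is large and $C,c$ are positive constants independent of $n$. *Negligible* means $O(n^{-a})$ for every $a$. Fix

$$\epsilon=1/100,\qquad \ell=3\lceil n^{1/10000}\rceil .$$

## 3. Moments and reduction to a block factor

Let $Y_i^{[k]}$ be $\mathbb E[Y_i\mid\xi_{i-k},\dots,\xi_{i+k}]$, replaced by $0$ when its norm exceeds $k$. By (D) and the inequalities of Hölder and Markov, $\|Y_i-Y_i^{[k]}\|_p=O(k^{-a})$ for all $p,a$.

An index $\alpha$ denotes a pair (time, coordinate). Consider a joint cumulant whose times split into two groups separated by a gap $g$. Replace $Y$ by $Y^{[k]}$ with $k=\lfloor g/3\rfloor$. By the Markov property, the two groups are then within $\operatorname{mix}(k)$ of independence in total variation. So the cumulant is $O(g^{-a})$ for every $a$. Summing according to the largest gap gives

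$$\max_{\alpha_1}\sum_{\alpha_2,\dots,\alpha_r}|\operatorname{cum}(Y_{\alpha_1},\dots,Y_{\alpha_r})|\le C_r.\tag{2}$$

Consequently, for any sets of times $I_1,\dots,I_r$ and multilinear maps $c(\mathbf i)$,

$$\Big\|\sum_{\mathbf i\in I_1\times\dots\times I_r}c(\mathbf i)[Y_{i_1},\dots,Y_{i_r}]\Big\|_p\le C_{p,r}\max|c|\prod_j|I_j|^{1/2}.\tag{3}$$

To see this, expand an even moment in cumulants. Singleton classes vanish. By (2), any other class contributes at most $C$ times the smallest $|I_j|$ occurring in it, which is at most the product of the $|I_j|^{1/2}$ over the class.

Write $\|F\|_{\rm Lip}$ for the supremum norm plus the Lipschitz constant. Since $\sum_j|j|\,|\operatorname{Cov}(\psi_0,\psi_j)|<\infty$,

$$\frac1n\sum_{i,j\le n}F(i/n,j/n)\operatorname{Cov}(\psi_i,\psi_j)=I_q\int_0^1F(t,t)\,dt+O(\|F\|_{\rm Lip}/n).\tag{4}$$

Call the time interval $(r\ell,(r+1)\ell]$ *block $r$*.

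**Lemma 5.** *On an enlarged probability space there are i.i.d. variables $(\varepsilon_r)$ and centred vectors $Y_i^*$ with $|Y_i^*|\le\ell$, such that:*

* *the values of $Y^*$ on block $r$ are a function of $(\varepsilon_r,\varepsilon_{r+1})$, the same function for all $r$;*
* *$\max_{1\le i\le n}\|Y_i-Y_i^*\|_p$ is negligible for every $p$.*

*Proof.* Put $k=\ell/3$ and $\zeta_s=\xi_{sk}$. By the Markov property, the segments $(\xi_{sk+1},\dots,\xi_{(s+1)k})$ can be realized as $F(\zeta_s,\zeta_{s+1},U_s)$, with $U_s$ i.i.d. uniform and independent of $\zeta$.

By telescoping, the law of $(\zeta_s)_{-1\le s\le n+2}$ is within $Cn\operatorname{mix}(k)$ of the product law in total variation. Couple it with an i.i.d. sequence $\zeta^*$, independently of the $U_s$, so that the two agree on this range outside an event of negligible probability.

Build $Y^{[k]}$ from $(\zeta^*,U)$ by the same formulas, and subtract its mean to obtain $Y^*$. Then $|Y_i^*|\le2k$, and the second assertion holds. The values on $(sk,(s+1)k]$ depend only on the pairs $(\zeta^*_j,U_j)$ with $s-1\le j\le s+2$. So we may take $\varepsilon_r=(\zeta_j^*,U_j)_{j=3r-1,3r,3r+1}$. ∎

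Replacing $Y$ by $Y^*$ changes joint moments of each fixed order by a uniformly negligible amount. Thus (2)–(4) persist for times in $[1,n]$, and $\mathbb E|Q_n(Y)-Q_n(Y^*)|$ is negligible. It therefore suffices to prove Theorem 4 with $Y^*$ in place of $Y$.

**In Sections 4–7, $Y$ denotes $Y^*$.** The variable $\varepsilon_r$ affects only blocks $r-1$ and $r$. Families of observations at distance at least $2\ell$ are independent.

## 4. Gaussian estimates

Let $Z$ be centred Gaussian with the covariance of $(Y_1,\dots,Y_n)$, with $Y,Z,W$ independent. Let $Z_i^\psi$ be the first $q$ coordinates of $Z_i$. For $N\ge n$ and $0\le t\le1$, define

$$\mu_t=\sqrt{\frac{1-t}n}\sum_{i\le n}Z_i^\psi\delta_{i/n}+\sqrt t\sum_{i\le N}\Delta_iW\,\delta_{i/N},\qquad
G_t=\iint K(s,u)\,\mu_t(ds)\mu_t(du)^\top.$$

For $-1\le t<0$, put $G_t=G_0+|t|(Q_n^0(Z)-G_0)$. This path joins $G_{-1}=Q_n^0(Z)$ to $G_1=Q_N^W$.

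By (2), the covariance measure of $\mu_t$ has bounded total variation. By Wick's formula, the integral of a kernel against one or two copies of $\mu_t$ therefore has $L^p$ norm at most $C_p$ times the kernel's supremum norm.

All test functions $h:\mathbb S\to\mathbb R$ below are smooth and bounded, with bounded derivatives.

**Lemma 6.** *Fix $a>0$, a multi-index $\nu$ and a degree bound. For large $n$, all $N\ge n$, all $t\in[-1,1]$, and every polynomial $\Pi$ in $(Z,\Delta W)$ within that degree bound,*

$$|\mathbb E\,\Pi e^{\mathrm i\langle\Theta,G_t\rangle}|\le C\|\Pi\|_2(1+|\Theta|)^{-a},\qquad
|\mathbb E\,\Pi\,\partial^\nu h(G_t)|\le C\|\Pi\|_2\|h\|_\infty .$$

*Proof.* Write $(Z,\Delta W)$ as a linear function of a standard Gaussian vector $\zeta$, and write $\mu_{\max(t,0)}=\mu[\zeta]$. Let $e$ be a unit eigenvector of $\Theta$ whose eigenvalue $\lambda$ satisfies $|\lambda|\ge|\Theta|/\sqrt q$. Take $s\ge2a$ orthonormal eigenfunctions $\varphi_1,\dots,\varphi_s$ of $K$ with nonzero eigenvalues $\lambda_1,\dots,\lambda_s$. These eigenfunctions are Lipschitz.

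Define vectors $w_k$ by $w_k\cdot\zeta=e\cdot\int\varphi_k\,d\mu[\zeta]$. The deterministic measure $\mu[w_k]=\mathbb E[(w_k\cdot\zeta)\mu[\zeta]]$ has bounded total variation. By (4),

$$w_k\cdot w_l=\delta_{kl}+O(1/n),\qquad \int f\,d\mu[w_k]=\langle f,\varphi_k\rangle e+O(\|f\|_{\rm Lip}/n).$$

Hence the symmetric matrix $T$ of the quadratic form $\zeta\mapsto\langle\Theta,G_t\rangle$ satisfies

$$w_k^\top Tw_l=\lambda\big(\lambda_k\delta_{kl}+O(\eta)\big).$$

It follows that $T$ has at least $s$ eigenvalues of modulus at least $c|\Theta|$.

Diagonalize $T$, and expand $\Pi$ in orthonormal Hermite polynomials of the corresponding $s$ coordinates. The coefficients are functions of the other coordinates, with $L^2$ norm at most $\|\Pi\|_2$. Since $|\mathbb E\zeta_1^je^{\mathrm iu\zeta_1^2}|\le C_j(1+|u|)^{-1/2}$, integrating out the $s$ coordinates gives the first bound.

Differentiating in $\Theta$ multiplies $\Pi$ by entries of $G_t$. By hypercontractivity, the first bound therefore holds also for derivatives of any fixed order. By Fourier inversion, the signed measure $\mathbb E[\Pi;G_t\in\cdot\,]$ has a density whose derivatives up to order $|\nu|$ are bounded at $M$ by $C\|\Pi\|_2(1+|M|)^{-\dim\mathbb S-1}$. Integration by parts gives the second bound. ∎

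Take $t=1$, $\Pi=1$ and $N\to\infty$. The first bound shows that the characteristic function of $Q_\infty$ decays faster than any power, so $Q_\infty$ has a density. The second shows that translation by $M$ changes its law by at most $C|M|$ in total variation. In particular,

$$M\mapsto\mathbb P(Q_\infty\succeq M)\ \text{ is Lipschitz.}\tag{5}$$

**Lemma 7.** $|\mathbb Eh(Q_n^0(Z))-\mathbb Eh(Q_\infty)|\le C\eta\|h\|_\infty$.

*Proof.* We bound $\frac d{dt}\mathbb Eh(G_t)$. For $t<0$ it is $O(\eta\|h\|_\infty)$ by Lemma 6, since $\|Q_n^0(Z)-G_0\|_2\le C\eta$.

For $0<t<1$, regard $h(G_t)$ as a function of the measure $\mu_t$. Let $F(s,u)$ be the $q\times q$ matrix of its expected second derivatives with respect to point masses added at $s$ and $u$. Put $g(s)=\int K(s,\cdot)\,d\mu_t$. The entries of $F$ are finite linear combinations of terms

$$K(s,u)\,\mathbb E\,\partial h(G_t)\qquad\text{and}\qquad\mathbb E[\partial^2h(G_t)\,g_j(s)g_k(u)].$$

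We have $\|g(s)\|_4\le C$ and $\|g(s)-g(s')\|_4\le C|s-s'|$. So Lemma 6 gives $\|F\|_{\rm Lip}\le C\|h\|_\infty$. By Gaussian integration by parts and (4),

$$2\frac d{dt}\mathbb Eh(G_t)=\frac1N\sum_{i\le N}\operatorname{tr}F(\tfrac iN,\tfrac iN)-\frac1n\sum_{i,j\le n}\big\langle F(\tfrac in,\tfrac jn),\operatorname{Cov}(\psi_i,\psi_j)\big\rangle=O(\|h\|_\infty/n).$$

Integrate over $t$ and let $N\to\infty$. ∎

## 5. Smooth test functions

**Lemma 8.** *With $H=\max_{|\nu|\le20}\|\partial^\nu h\|_\infty$,*

$$|\mathbb Eh(Q_n(Y))-\mathbb Eh(Q_n^0(Z))|\le C\|h\|_\infty/n+C\ell^9n^{-3/2}H.$$

*Proof.* **Step 1: a cumulant expansion.** For smooth $\Psi$, let $M_k(\Psi)$ be the supremum of $\mathbb E|(\partial^\nu\Psi)(w_1Y_1,\dots,w_nY_n)|$ over $|\nu|=k$ and deterministic $w\in[0,1]^n$. Let $U$ be a bounded function of the observations in an interval of length $O(\ell)$. We claim that

$$\mathbb E[U\Psi(Y)]=\sum_{|\nu|<k}a_\nu\,\mathbb E\,\partial^\nu\Psi(Y)+O\big(\|U\|_\infty\ell^{2k}M_k(\Psi)\big),$$

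with coefficients $a_\nu$ independent of $\Psi$.

We use induction on $k$; the case $k=0$ is trivial. Obtain $Y^\circ$ from $Y$ by setting to zero all observations within distance $2\ell$ of the interval. Then $U$ and $Y^\circ$ are independent, so

$$\mathbb E[U\Psi(Y)]=\mathbb EU\,\mathbb E\Psi(Y)+\mathbb E\big[(U-\mathbb EU)(\Psi(Y)-\Psi(Y^\circ))\big].$$

Expand $\Psi(Y^\circ)$ about $Y$ to order $k-1$. The integral remainder has the stated size. For $1\le r<k$, there are $O(\ell^r)$ terms of order $r$. Each has the form $\mathbb E[U'\partial^\nu\Psi(Y)]$, where $|\nu|=r$, $U'$ depends on an interval of length $O(\ell)$, and $\|U'\|_\infty\le2\ell^r\|U\|_\infty$. Applying the claim with $k-r$ to these terms completes the induction.

Now take $U=Y_\alpha$ and $k=4$. For polynomials $\Psi$ of degree at most three the remainder vanishes. On such polynomials the functionals $\Psi\mapsto\mathbb E\partial^\nu\Psi(Y)$, $|\nu|\le3$, are linearly independent, since they act triangularly on monomials. The moment–cumulant formula therefore identifies the $a_\nu$:

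$$\mathbb E[Y_\alpha\Psi(Y)]=\sum_{r=1}^3\frac1{r!}\sum_{\alpha_1,\dots,\alpha_r}\operatorname{cum}(Y_\alpha,Y_{\alpha_1},\dots,Y_{\alpha_r})\,\mathbb E\,\partial_{\alpha_1}\!\cdots\partial_{\alpha_r}\Psi(Y)+O(\ell^9M_4(\Psi)).\tag{6}$$

**Step 2: interpolation.** Call a polynomial in $y$ *normalized* if its degree is bounded and its coefficients of degree $r$ are $O(n^{-r/2})$. Let $\mathcal F$ consist of the sums, of bounded length, of functions $(\partial^\nu h)(Q_n^0(y))\,\Pi(y)$ with $\Pi$ normalized. No derivative of $h$ of order above 20 will occur.

The class $\mathcal F$ is preserved by $\sqrt n\,\partial_\alpha$, uniformly in $\alpha$. By (2), it is also preserved by

$$\mathcal L_r=n^{r/2-1}\sum_{\alpha_1,\dots,\alpha_r}\operatorname{cum}(Y_{\alpha_1},\dots,Y_{\alpha_r})\,\partial_{\alpha_1}\cdots\partial_{\alpha_r}.$$

The vectors $(\sqrt t\,w_iY_i+\sqrt{1-t}\,Z_i)_i$ satisfy (2), and hence (3), uniformly in $t$ and $w$. Members of $\mathcal F$ evaluated at these vectors thus have $L^1$ norm $O(H)$.

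Let $Y^t=\sqrt t\,Y+\sqrt{1-t}\,Z$ and $\Phi\in\mathcal F$. Differentiate $\mathbb E\Phi(Y^t)$ and apply (6) to $\Psi(y)=\mathbb E\,\partial_\alpha\Phi(\sqrt t\,y+\sqrt{1-t}\,Z)$, for which $M_4(\Psi)\le Ct^2n^{-5/2}H$. The covariance terms cancel against Gaussian integration by parts in $Z$. This leaves

$$\frac d{dt}\mathbb E\Phi(Y^t)=\frac{\sqrt t}{4\sqrt n}\mathbb E\mathcal L_3\Phi(Y^t)+\frac t{12n}\mathbb E\mathcal L_4\Phi(Y^t)+O(\ell^9n^{-3/2}H).$$

Apply this also to $\mathcal L_3\Phi$, $\mathcal L_4\Phi$ and $\mathcal L_3^2\Phi$, and integrate:

$$\mathbb E\Phi(Y)=\mathbb E\Big[\Big(1+\frac{\mathcal L_3}{6\sqrt n}+\frac{\mathcal L_4}{24n}+\frac{\mathcal L_3^2}{72n}\Big)\Phi\Big](Z)+O(\ell^9n^{-3/2}H).\tag{7}$$

**Step 3: parity.** By (1), $Q_n=Q_n^0+n^{-1/2}Q^1+n^{-1}Q^2$, where $Q^1,Q^2$ are normalized and $Q^1$ is homogeneous of degree three. Taylor's formula gives

$$h(Q_n(Y))=(\Phi_0+n^{-1/2}\Phi_1+n^{-1}\Phi_2)(Y)+O_{L^1}(n^{-3/2}H),$$

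with $\Phi_j\in\mathcal F$. The function $\Phi_0=h(Q_n^0)$ is even, and $\Phi_1=\langle\nabla h(Q_n^0),Q^1\rangle$ is odd.

Apply (7). The coefficient of $n^{-1/2}$ is $\mathbb E(\Phi_1+\mathcal L_3\Phi_0/6)(Z)$, which vanishes because the function is odd. The remaining corrections have the form $n^{-1}\mathbb E\Phi(Z)$ with $\Phi\in\mathcal F$. They are $O(\|h\|_\infty/n)$ by Lemma 6 with $t=-1$. ∎

## 6. High frequencies

Let $T_r\in\mathbb R^d$ be the sum of the $Y_i$ over blocks $r-1$ and $r$. Let $\Delta$ be its change when $\varepsilon_r$ is resampled; the law of $\Delta$ does not depend on $r$. Put

$$\phi_r(u)=\mathbb E[e^{\mathrm iu\cdot T_r}\mid\varepsilon_{r-1},\varepsilon_{r+1}],\qquad \omega(u)=1-\mathbb E\cos(u\cdot\Delta).$$

Then $\mathbb E|\phi_r(u)|^2=1-\omega(u)$, so

$$\mathbb E|\phi_r(u)|\le e^{-\omega(u)/2}.\tag{8}$$

We identify $\mathbb R^q$ with the first $q$ coordinates of $\mathbb R^d$.

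**Lemma 9.**

*(a) If $S=\sum_{i\le n}a_i\cdot Y_i$ with deterministic $a_i$ and $4\ell^2\max|a_i|\le1$, then $|\mathbb Ee^{\mathrm iS}|\le e^{-\operatorname{Var}(S)/9}$.*

*(b) If $v\in\mathbb R^q$ and $4\ell^2|v|\le1$, then $\omega(u)+\omega(u+v)\ge c\ell|v|^2$ for every $u\in\mathbb R^d$.*

*Proof.* (a) Let $\Delta_r$ be the change in $S$ when $\varepsilon_r$ is resampled. Then $|\Delta_r|\le1$, so $\mathbb E\cos\Delta_r\le1-\mathbb E\Delta_r^2/3$. By Efron–Stein, some residue class modulo 3 has $\sum\mathbb E\Delta_r^2\ge\frac23\operatorname{Var}S$.

Integrate out the $\varepsilon_r$ in that class. This produces one factor for each $r$, depending only on $(\varepsilon_{r-1},\varepsilon_{r+1})$. The factors are independent, and their mean square moduli are $\mathbb E\cos\Delta_r$. So $|\mathbb Ee^{\mathrm iS}|\le\prod(\mathbb E\cos\Delta_r)^{1/2}$, which gives (a).

(b) The inequality $1-\cos(y-z)\le2(1-\cos y)+2(1-\cos z)$ gives

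$$2\omega(u)+2\omega(u+v)\ge\omega(v)\ge\mathbb E(v\cdot\Delta)^2/3.$$

Apply Efron–Stein to $\sum_{i\le n}v\cdot\psi_i$, treating the boundedly many end blocks separately. By (4),

$$(1+o(1))\,n|v|^2\le\frac n{2\ell}\,\mathbb E(v\cdot\Delta)^2+C\ell^4|v|^2.$$

Hence $\mathbb E(v\cdot\Delta)^2\ge\ell|v|^2$ for large $n$. ∎

Part (b) places no restriction on $u$. This is what replaces Cramér's condition.

**Proposition 10.** *$\mathbb Ee^{\mathrm i\langle\Theta,Q_n(Y)\rangle}$ is negligible, uniformly for $n^\epsilon\le|\Theta|\le1/\eta$.*

*Proof.* Fix $s\in\mathbb N$. It suffices to prove the bound $C_s\ell^{-s}$.

**Step 1: pairs of intervals.** The map $t\mapsto K(t,\cdot)$ is Lipschitz into the Hilbert space $L^2[0,1]$. It is therefore differentiable almost everywhere and is the integral of its derivative. Since $K$ has infinite rank, these derivatives span an infinite-dimensional space. Choose $t_1,\dots,t_s\in(0,1)$ at which they exist and are linearly independent.

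Put $\tau=|\Theta|\le n$ and

$$L=\lceil n\tau^{-7/10}\rceil,\qquad\Lambda=\lceil n\tau^{-3/5}\rceil,\qquad y=\Lambda/n .$$

Uniformly in $\Theta$, we have $L\ge n^{3/10}$, $L/\Lambda\to0$, $y\to0$ and $\eta\le1/\tau\le L/n$. Let

$$a_k=\lfloor nt_k\rfloor,\qquad J_k=(a_k,a_k+L],\qquad J_k'=J_k+\Lambda.$$

These $2s$ intervals are disjoint. Let $J$ be their union, and let $\mathcal O$ be the σ-field generated by the observations outside $J$.

**Step 2: decomposition of the phase.** Define $\tilde Q$ by (1), but in the arguments of $c_{r,n}$ replace every index in $J_k\cup J_k'$ by $a_k$. By multilinearity, $\tilde Q$ is a polynomial in the observations outside $J$ and the sums $S_k=\sum_{i\in J_k\cup J_k'}Y_i$. Set

$$f_k=\frac{K(t_k+y,\cdot)-K(t_k,\cdot)}y,\qquad U_k=\frac1{\sqrt n}\sum_{j\notin J}f_k(j/n)\psi_j,\qquad v_k=\frac{2y}{\sqrt n}\,\Theta U_k.$$

Define the polynomial $\mathcal R$ by

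$$\langle\Theta,Q_n\rangle=\langle\Theta,\tilde Q\rangle+\sum_kv_k\cdot\sum_{i\in J_k'}\psi_i+\mathcal R.\tag{9}$$

By (K1), the coefficients $c_{r,n}$ of $Q_n$ and $\tilde Q$ differ by $O(y)$, and they agree unless some index lies in $J$. By (3), the terms of $Q_n-\tilde Q$ of degree at least three have $L^p$ norm $O(y\sqrt L/n)$. The quadratic terms with both indices in $J$ have norm $O(yL/n)$.

Now consider a quadratic term with $i\in J$ and $j\notin J$. The kernel difference is $O(L/n)$ if $i\in J_k$, and is $yf_k(j/n)+O(L/n)$ if $i\in J_k'$. The terms $yf_k(j/n)$ give the middle sum in (9), and the errors have norm $O((L/n)^{3/2})$. Thus, for every $p$,

$$\|\mathcal R\|_p\le C\tau\big(yL/n+(L/n)^{3/2}\big)\le C\tau^{-1/20}\le C/\ell.\tag{10}$$

**Step 3: the size of the $v_k$.** Let $e$ be a unit eigenvector of $\Theta$ whose eigenvalue has modulus at least $\tau/\sqrt q$. The functions $f_k$ are uniformly bounded, satisfy $\|f_k\|_{\rm Lip}\le C/y$, and converge in $L^2$ to linearly independent functions.

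Restoring the indices in $J$ changes $U_k$ by $O(\sqrt{L/n})$ in $L^2$. So by (4), the covariance matrix of $(e\cdot U_k)_{k\le s}$ converges, uniformly in $\Theta$, to a positive definite Gram matrix. For $|w|_\infty\le\ell$, the coefficients of $\sum_kw_k\,e\cdot U_k$ are $O(\ell/\sqrt n)$. Lemma 9(a) therefore bounds the characteristic function of this vector at $w$ by $e^{-c|w|^2}$.

By Esseen's inequality and (3), the $\mathcal O$-measurable event

$$\mathcal E=\{\max_k|e\cdot U_k|\ge1/\ell,\ \ \max_k|U_k|\le\ell\}$$

has probability at least $1-C\ell^{-s}$. On $\mathcal E$,

$$4\ell^2\max_k|v_k|\le C\ell^3n^{-1/10}\le1,\qquad L\max_k|v_k|^2\ge c\tau^{1/10}\ell^{-2}\ge\ell.\tag{11}$$

**Step 4: reduction to linear phases.** Insert $1_{\mathcal E}$ in the expectation, and replace $e^{\mathrm i\mathcal R}$ by its Taylor polynomial of degree $s-1$. By (10), the total error is $O(\ell^{-s})$. The Taylor polynomial is a combination of at most $n^C$ monomials in $Y$, of bounded degree and with coefficients at most $n^C$.

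The vector $S=(S_1,\dots,S_s)$ lies in the ball of radius $n^2$ in $\mathbb R^{sd}$. Fix the observations outside $J$. Multiply the function $S\mapsto e^{\mathrm i\langle\Theta,\tilde Q\rangle}$ by a smooth cutoff at scale $n^2$ that equals one on this ball. The derivatives of the product up to order $sd+1$ have $L^1$ norm at most $n^C$. Fourier inversion gives

$$e^{\mathrm i\langle\Theta,\tilde Q\rangle}=\int_{\mathbb R^{sd}}g(u)\,e^{\mathrm i\sum_ku_k\cdot S_k}\,du,$$

where $g(u)$ is $\mathcal O$-measurable and $|g(u)|\le n^C(1+|u|)^{-sd-1}$.

It now suffices to show the following, for each deterministic $u$, each monomial $\mathfrak m$ of bounded degree, and each $\mathcal O$-measurable $\Gamma$ with $|\Gamma|\le1$:

$$\Big|\mathbb E\Big[\Gamma1_{\mathcal E}\,\mathfrak m\,\exp\Big(\mathrm i\sum_k\Big\{u_k\cdot\sum_{i\in J_k}Y_i+(u_k+v_k)\cdot\sum_{i\in J_k'}Y_i\Big\}\Big)\Big]\Big|\le\ell^Ce^{-c\ell}.\tag{12}$$

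Indeed, the right side remains negligible after multiplication by $n^C$.

**Step 5: proof of (12).** Select each multiple $r$ of 3 for which blocks $r-2,\dots,r+1$ lie in one of the $2s$ intervals and contain no variable of $\mathfrak m$. Each interval has at least $cL/\ell$ selected indices. The selected triples $(\varepsilon_{r-1},\varepsilon_r,\varepsilon_{r+1})$ are disjoint and jointly independent of $\mathcal O$.

Integrate out the selected $\varepsilon_r$. They do not affect $\Gamma$, $\mathcal E$, the $v_k$ or $\mathfrak m$. Each produces a factor $\phi_r(u_k)$ if it belongs to $J_k$, and $\phi_r(u_k+v_k)$ if it belongs to $J_k'$. Take absolute values and condition on $\mathcal O$. The $v_k$ are then fixed and the factors are independent. By (8), the left side of (12) is at most

$$\ell^C\,\mathbb E\Big[1_{\mathcal E}\exp\Big(-\frac{cL}\ell\sum_k\big(\omega(u_k)+\omega(u_k+v_k)\big)\Big)\Big].$$

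Lemma 9(b) and (11) bound this by $\ell^Ce^{-c\ell}$. ∎

## 7. Proof of Theorem 4

Choose a Schwartz probability density $\rho$ on $\mathbb S$ whose Fourier transform is supported in the unit ball. Choose a real Schwartz function $\chi$ whose Fourier transform equals one on that ball. Write $f_\delta=\delta^{-\dim\mathbb S}f(\cdot/\delta)$.

Fix $M$, let $g$ be the indicator of $\{Q\succeq M\}$, and put $\delta=n^{-\epsilon}$. Decompose

$$g*\rho_\eta=h+g*\sigma,\qquad h=g*\rho_\eta*\chi_\delta,\qquad \sigma=\rho_\eta-\rho_\eta*\chi_\delta.$$

We have $\|h\|_\infty\le C$ and $H\le Cn^{1/5}$. So Lemmas 7 and 8 give

$$|\mathbb Eh(Q_n(Y))-\mathbb Eh(Q_\infty)|\le C\eta.$$

Next we show that $\mathbb E(g*\sigma)(Q)$ is negligible for $Q=Q_n(Y)$ and for $Q=Q_\infty$. Split $g$ at the ball of radius $n$.

* The inner part has Fourier transform bounded by $n^C$. The transform of $\sigma$ is bounded and is supported in the (possibly empty) set $n^\epsilon\le|\Theta|\le1/\eta$. Both characteristic functions are negligible there, by Proposition 10 and Section 4.
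* The outer part contributes at most $\|\sigma\|_1\mathbb P(|Q|>n/2)+\int_{|z|>n/2}|\sigma(z)|\,dz$. This is negligible, since $Q$ has bounded moments of every order and $\rho,\chi$ are Schwartz.

Put $F(M)=\mathbb P(Q_n(Y)\succeq M)-\mathbb P(Q_\infty\succeq M)$, and let $\Xi$ have density $\rho$. We have shown that

$$|\mathbb EF(M+\eta\Xi)|\le C\eta\quad\text{uniformly in }M.$$

Choose $r$ with $\mathbb P(|\Xi|\le r)=3/4$. On this event, $M'=M-r\eta I_q+\eta\Xi$ satisfies $M'\preceq M$ and $|M'-M|\le C\eta$. Monotonicity and (5) give $F(M')\ge F(M)-C\eta$. Taking expectations,

$$\tfrac34F(M)-\tfrac14\sup|F|\le C\eta.$$

Using $+r\eta I_q$ instead gives the same bound for $-F(M)$. Hence $\sup|F|\le C\eta$.

Finally, with probability $1-O(1/n)$, the matrix $\hat Q_n$ lies between $Q_n(Y)-(C/n)I_q$ and $Q_n(Y)+(C/n)I_q$. Another application of (5) finishes the proof. ∎

## 8. Applications

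### 8.1 Proof of Theorem 1

The region is equivariant under invertible linear maps, so we may assume that $\psi$ has long-run covariance $I_q$. Adjoin $\psi_i$ to $Y_i$ as its first coordinates. With $A_n=\sqrt n(\tilde\theta_n-\theta)$, coverage is the event

$$\hat Q_n:=V_n-A_nA_n^\top/x\succeq0.$$

Define $Q_n(Y)$ by replacing each $\hat\theta_I-\theta$ by $P(\bar Y_I)$. There are at most $n+1$ intervals, each of length at least $cn$. By (E), (3) and a union bound, with probability $1-O(1/n)$ they all satisfy

$$\sqrt n\,|\hat\theta_I-\theta-P(\bar Y_I)|\le Cn^{-5/4},\qquad\sqrt n\,|P(\bar Y_I)|\le n^{1/4}.$$

On this event $|\hat Q_n-Q_n(Y)|\le C/n$.

Expanding the averages puts $Q_n$ in the form (1). Each coefficient is a fixed linear combination of terms consisting of an integer power of $m/n$ times at most two factors

$$w_n(i_1,\dots,i_k)=b^{-1}\#\{j:\ i_1,\dots,i_k\in I_j\}.$$

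The offsets are equally spaced, so $w_n(\mathbf i)=w(\mathbf i/n)+O(\eta)$, where $\eta=1/b+|m/n-\beta|\ge1/n$ and

$$w(t_1,\dots,t_k)=\frac{\big(\min(t_1,\dots,t_k,1-\beta)-\max(t_1-\beta,\dots,t_k-\beta,0)\big)_+}{1-\beta}.$$

This function is Lipschitz, which proves (K1).

Put $a_0(s)=w(s)/\beta$, and let $a=1$ for OB-I and $a=a_0$ for OB-II. The quadratic part has the form in (K2), with

$$K(s,t)=\frac\beta\kappa\Big(\frac{w(s,t)}{\beta^2}-a_0(s)a(t)-a(s)a_0(t)+a(s)a(t)\Big)-\frac{a(s)a(t)}x .$$

For $s,t\le\min(\beta,1-\beta)$ we have $w(s,t)=\min(s,t)/(1-\beta)$, a kernel of infinite rank. The other terms have finite rank, so (K2) holds.

To identify $Q_\infty$, substitute $\psi_i=\sqrt n\,\Delta_iW$, with $N=n$, in $Q_n^0$. The result differs from $Q_n^W$ by $O(\eta)$ in $L^2$. By continuity of $W$, it converges almost surely to $V-AA^\top/x$. So $Q_\infty=V-AA^\top/x$.

The same argument with $1/x$ replaced by $0$ shows that $V$ has a density, so $V$ is almost surely invertible. Hence $Q_\infty\succeq0$ if and only if $A^\top V^{-1}A\le x$. Theorem 4 with $M=0$ gives the stated bound.

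Finally, $V$ and $A-W(1)$ depend only on the Brownian bridge, which is independent of $W(1)$. So $A^\top V^{-1}A$ has a continuous law, and every confidence level has an exact critical value. ∎

### 8.2 Proof of Theorem 3

Let $Y_i=(\psi_i,\,z_iu_i,\,z_iz_i^\top-\Sigma)$ with $\psi_i=R\Sigma^{-1}z_iu_i$, normalized as above. We have

$$\hat\theta-\theta=\hat\Sigma^{-1}\,\overline{zu},\qquad z_i\hat u_i=z_iu_i-z_iz_i^\top\hat\Sigma^{-1}\,\overline{zu}.$$

Outside an event of negligible probability, $|\bar Y|\le n^{-0.45}$ and $\max_i|Y_i|\le n^{0.05}$. On that event, replacing $\hat\Sigma^{-1}$ by its Taylor polynomial of degree five about $\Sigma$ changes $V_n^{\mathsf k}-A_nA_n^\top/x$ by $O(n^{-1.6})$.

After this replacement, $\hat\psi_i$ is a fixed polynomial in $(Y_i,\bar Y)$. It is affine in $Y_i$, has no constant term, and has linear part $\psi_i-\bar\psi$. Expanding $\bar Y$ gives the form (1). The coefficients are linear combinations of constants, the entries $\mathsf k((i-j)/(\beta n))$, and their row and overall averages. So (K1) holds with $\eta=1/n$.

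The kernel $K$ differs from $\mathsf k((s-t)/\beta)$ by a kernel of finite rank. Let $p$ be the density whose Fourier transform is $\mathsf k$. For nonzero real $f\in L^2[0,1]$, the transform $\hat f$ is entire and not identically zero, so

$$\iint\mathsf k\Big(\frac{s-t}\beta\Big)f(s)f(t)\,ds\,dt=\int|\hat f(u/\beta)|^2p(u)\,du>0.$$

Thus (K2) holds. The limit is identified as in Section 8.1, and Theorem 4 applies. ∎

### 8.3 Estimators satisfying (E)

These reductions follow Bhattacharya and Ghosh [18]. By (3), $|\bar Y_{(0,k]}|\le k^{-0.45}$ outside an event of probability $O(k^{-2})$. So the expansion in (E) holds if $\hat\theta-\theta=P(\bar Y)+O(|\bar Y|^4)$ with probability $1-O(k^{-2})$.

*Smooth functions of means.* Suppose $\hat\theta=f(\mu+\bar Y)$ and $\theta=f(\mu)$, with $f$ of class $C^4$ near $\mu$. Then Taylor's formula suffices.

*Estimating equations.* Suppose $\sum_{i\in I}g(\hat\theta_I,X_i)=0$, and assume:

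* $g(\cdot,X_i)$ is $C^4$ on a fixed ball about $\theta$, with $\mathbb Eg(\theta,X_0)=0$ and $\mathbb E\partial_\theta g(\theta,X_0)$ invertible;
* (D) holds for the centred vector $Y_i$ listing the derivatives of orders $0$ to $3$ at $\theta$ and the supremum of the norm of the fourth derivative over the ball;
* $\mathbb P(|\hat\theta_{(0,k]}-\theta|>\delta)=O(k^{-2})$ for each $\delta>0$.

When $\bar Y$ and $\hat\theta-\theta$ are small, the equation gives $|\hat\theta-\theta|\le C|\bar Y|$. So $\hat\theta-\theta$ solves the cubic Taylor approximation of the equation up to $O(|\bar Y|^4)$. By the implicit function theorem, it is within $O(|\bar Y|^4)$ of a polynomial in $\bar Y$ that vanishes at $0$.

*Optimization.* For an interior nondegenerate minimum of $\mathbb Ec(\vartheta,X_0)$, apply the previous case to the first-order conditions together with the equation $\sum_i(c(\vartheta,X_i)-v)=0$ for the optimal value $v$.

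### 8.4 Proof of Proposition 2

Put $A_n=\sqrt n\,\bar X_{(0,n]}$ and $\delta_j=\sqrt n(\bar X_{I_j}-\bar X_{(0,n]})$. Then $A_n$ is standard normal and independent of $(\delta_j)$. Define

$$M_k=\frac m{n\kappa b}\sum_j\delta_j^k,\qquad r=\sqrt{x_nM_2}.$$

The interval for $\mu$ covers exactly when $|A_n|\le r$. The interval for $\mu+\mu^3$ covers exactly when

$$A_n^2\Big(1+\frac{A_n^2}n\Big)^2\le\frac{x_nm}{n\kappa b}\sum_j\delta_j^2\Big(1+\frac{3A_n^2+3A_n\delta_j+\delta_j^2}n\Big)^2.\tag{13}$$

The variable $M_2$ is a nonnegative Gaussian quadratic form. By the proof of Lemma 6, for every $s$ and large $n$ it has $s$ eigenvalues bounded below. So outside an event of negligible probability, $M_2\ge n^{-1/10}$, $\max_j|\delta_j|\le\log n$ and $|A_n|\le\log n$.

On this event, divide (13) by $(1+A_n^2/n)^2$ and expand. Since $M_4\ge0$, inequality (13) is implied by

$$A_n^2\le r^2+\frac{4r^2A_n^2+6x_nM_3A_n}n-\frac{C\log^6n}{n^2}.$$

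This holds for $A_n$ in an interval with endpoints

$$\pm r\Big(1+\frac{2r^2}n\Big)+\frac{3x_nM_3}n+O(n^{-3/2}).$$

Let $\varphi$ be the standard normal density. The normal probability of this interval exceeds that of $[-r,r]$ by $4r^3\varphi(r)/n+O(n^{-3/2})$. Since $r$ converges in law to $\sqrt{xV}>0$,

$$\liminf_n\, n\big(\tilde p_n(x_n)-p_n(x_n)\big)\ge4\,\mathbb E\big[(xV)^{3/2}\varphi(\sqrt{xV})\big]>0.$$

Critical values that are asymptotically correct for the mean have a subsequence converging in $(0,\infty)$. Applying the above along that subsequence proves the last assertion. ∎

## References

1. Z. Su, R. Pasupathy, Y. Yeh, P. W. Glynn. Overlapping batch confidence intervals on statistical functionals constructed from time series. arXiv:2307.08609.
2. Y. Jeon, Y. Chu, R. Pasupathy, S. Shashaani. Uncertainty quantification using simulation output: batching as an inferential device. arXiv:2311.04159.
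3. S. He, H. Lam. Higher-order coverage errors of batching methods via Edgeworth expansions on t-statistics. arXiv:2111.06859.
4. N. Kiefer, T. Vogelsang. A new asymptotic theory for heteroskedasticity-autocorrelation robust tests. *Econometric Theory* 21 (2005).
5. M. Jansson. The error in rejection probability of simple autocorrelation robust tests. *Econometrica* 72 (2004).
6. Y. Sun, P. C. B. Phillips, S. Jin. Optimal bandwidth selection in heteroskedasticity-autocorrelation robust testing. *Econometrica* 76 (2008).
7. X. Zhang, X. Shao. Fixed-smoothing asymptotics for time series. *Ann. Statist.* 41 (2013).
8. S. Gonçalves, T. Vogelsang. Block bootstrap HAC robust tests: the sophistication of the naive bootstrap. *Econometric Theory* 27 (2011).
9. Z.-J. Cai, C. Lu, Z.-S. Zhang. Sharp Berry–Esseen bounds for weakly dependent sums under Bartlett studentization. arXiv:2612.05957.
10. M. Jirak, W. B. Wu. Uniform and nonuniform Berry–Esseen bounds for Studentized sums and U-statistics under weak dependence. arXiv:2612.09246.
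11. L. Brown, T. Cai, A. DasGupta. Confidence intervals for a binomial proportion and asymptotic expansions. *Ann. Statist.* 30 (2002).
12. V. Bentkus, F. Götze. Optimal rates of convergence in the CLT for quadratic forms. *Ann. Probab.* 24 (1996).
13. W. Albers, P. Bickel, W. van Zwet. Asymptotic expansions for the power of distribution free tests in the one-sample problem. *Ann. Statist.* 4 (1976).
14. F. Götze, C. Hipp. Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* 64 (1983).
15. Y. Rinott, V. Rotar. On Edgeworth expansions for dependency-neighborhoods chain structures and Stein's method. *Probab. Theory Related Fields* 126 (2003).
16. B. Efron, C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981). The form used here is from J. M. Steele, An Efron–Stein inequality for nonsymmetric statistics, *Ann. Statist.* 14 (1986).
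17. C.-G. Esseen. On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* 9 (1968).
18. R. Bhattacharya, J. Ghosh. On the validity of the formal Edgeworth expansion. *Ann. Statist.* 6 (1978).
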